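\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\free}{\mathcal{F}_N}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nilp}{\mathrm{Nilp}_N}

\begin{document}

\title{A two-point formula for non-commutative positive kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalyuzhny\u{\i}-Verbovetzki\u{\i} and Vinnikov proved that a non-commutative
formal kernel is positive exactly when its matrix evaluations are positive
kernels, either on jointly nilpotent tuples or, for a convergent series, near
the origin. We derive both versions from one algebraic identity. It writes each
finite section of the coefficient matrix as $V^*GV$, where $G$ is the $2\times2$
block matrix of the values of the kernel at two explicit points. In particular,
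pairs of points suffice to test positivity in the convergent case, where single
points do not. The diagonal criterion and the factorization of hereditary
polynomials follow from the same construction.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{s:intro}

Positivity of a non-commutative polynomial or power series can often be decided
by substituting matrices for the indeterminates, as in the sums-of-squares
theorems of Helton \cite{Hel} and McCullough \cite{McC}. For the formal positive
kernels of Ball and Vinnikov \cite{BV}, such a criterion was found by
Kalyuzhny\u{\i}-Verbovetzki\u{\i} and Vinnikov \cite{KV}. The purpose of this
note is to give a simpler proof of their criterion, and of the three companion
theorems in \cite{KV}.

Let $\cE$ be a complex Hilbert space and $\cL(\cE)$ the algebra of bounded
operators on it. A function $K\colon\Omega\times\Omega\to\cL(\cE)$ is a
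\emph{positive kernel} on the set $\Omega$ if
\begin{equation}\label{pos}
\sum_{j,k=1}^l\langle K(\omega_j,\omega_k)x_k,x_j\rangle\ge0
\end{equation}
for all $l\in\mathbb N$, $\omega_j\in\Omega$ and $x_j\in\cE$. In other words,
every block matrix $(K(\omega_j,\omega_k))_{j,k=1}^l$ is positive semidefinite.

Write $\free$ for the set of words in the letters $g_1,\dots,g_N$, including the
empty word $\emptyset$. A word $w$ has length $|w|$ and reversal $w^\top$. For an
$N$-tuple $Z$ of matrices or indeterminates and $w=g_{j_1}\cdots g_{j_k}$, put
$Z^w=Z_{j_1}\cdots Z_{j_k}$, with $Z^\emptyset=I$. Throughout,
\[
K(z,z')=\sum_{w,w'\in\free}K_{w,w'}\,z^w z'^{\,w'^\top},
\qquad K_{w,w'}\in\cL(\cE),
\]
is a formal power series in $2N$ non-commuting indeterminates. It is a
\emph{positive non-commutative kernel} if $(w,w')\mapsto K_{w,w'}$ is a positive
kernel on $\free$.

Given $m\in\mathbb N$, let $d=\sum_{j=0}^mN^j$ and label the standard basis of
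$\C^d$ as $e_w$, $|w|\le m$. The definition then says that the operator
\begin{equation}\label{M}
M_m=\sum_{|w|,|w'|\le m}K_{w,w'}\otimes e_we_{w'}^*\in\cL(\cE\otimes\C^d),
\end{equation}
which is the block matrix $(K_{w,w'})_{|w|,|w'|\le m}$, is positive semidefinite
for every $m$.

Let $\Nilp(n,r)$ consist of the $Z\in(\C^{n\times n})^N$ with $Z^w=0$ whenever
$|w|\ge r$, and let $\Nilp(n)=\bigcup_r\Nilp(n,r)$ be the set of \emph{jointly
nilpotent} tuples. For $Z,Z'\in\Nilp(n)$ the evaluation
\begin{equation}\label{eval}
K(Z,Z')=\sum_{w,w'\in\free}K_{w,w'}\otimes Z^w(Z'^{\,w'})^*
\in\cL(\cE\otimes\C^n)
\end{equation}
is a finite sum. The main theorem of \cite{KV} is the following.

\begin{theorem}\label{main}
The series $K(z,z')$ is a positive non-commutative kernel if and only if
$K(Z,Z')$ is a positive kernel on $\Nilp(n)$ for each $n\in\mathbb N$.
\end{theorem}

Necessity is immediate. If $M_m\ge0$, put $H_w=(I\otimes e_w^*)M_m^{1/2}$, so that
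$K_{w,w'}=H_wH_{w'}^*$ for $|w|,|w'|\le m$. Let $K_m$ be the part of $K$ with
$|w|,|w'|\le m$. Then, for arbitrary $N$-tuples $Z,Z'$ of $n\times n$ matrices,
\begin{equation}\label{square}
K_m(Z,Z')=H(Z)H(Z')^*,\qquad H(Z)=\sum_{|w|\le m}H_w\otimes Z^w .
\end{equation}
Thus $K_m$ is a positive kernel. On any finite subset of $\Nilp(n)$ it agrees
with $K$ once $m$ is large. Sufficiency is proved in Section~\ref{s:main}.

Call $K$ \emph{convergent} if for each $n$ there is a connected open
neighbourhood $U_n$ of $0$ in $(\C^{n\times n})^N$ such that \eqref{eval}
converges in norm, uniformly on compact subsets of $U_n\times U_n$. The terms are
summed in a fixed order, and our proofs do not depend on which one.

\begin{theorem}\label{conv}
A convergent series $K(z,z')$ is a positive non-commutative kernel if and only
if $K(Z,Z')$ is a positive kernel on $U_n$ for each $n\in\mathbb N$. For
sufficiency, it is enough to assume the inequalities \eqref{pos} with $l=2$.
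\end{theorem}

This is proved in Section~\ref{s:conv}. The last sentence is an addition to
\cite[Theorem~2]{KV}. It fails with $l=1$, as the example $1-zz'$ from \cite{KV}
shows. On nilpotent tuples, however, $l=1$ is enough.

\begin{theorem}\label{diag}
The series $K(z,z')$ is a positive non-commutative kernel if and only if
$K(Z,Z)\ge0$ for all $n\in\mathbb N$ and $Z\in\Nilp(n)$.
\end{theorem}

\begin{theorem}\label{fact}
Suppose that $K=K_m$ is a (hereditary) polynomial. Then $K(Z,Z)\ge0$ for all
jointly nilpotent $Z$ if and only if there are a Hilbert space $\cH$ with
$\dim\cH\le d\cdot\dim\cE$ and a polynomial $H(z)=\sum_{|w|\le m}H_wz^w$, with
bounded coefficients $H_w\colon\cH\to\cE$, such that $K(z,z')=H(z)H(z')^*$, that
is, $K_{w,w'}=H_wH_{w'}^*$. Such a factorization exists as soon as $K(Z,Z)\ge0$
on $\Nilp(d,m+1)$.
\end{theorem}

These two results are Theorems 3 and 4 of \cite{KV}. They are proved in
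Section~\ref{s:diag}.

Two proofs of Theorem~\ref{main} appear in \cite{KV}. The first, which is also
the route to Theorem~\ref{conv}, uses tensor powers of $\C^{N+1}$, integration
over a torus and a long computation in three cases. The second, credited there
to an anonymous referee, goes through Theorem~\ref{diag} and is the shortest
earlier proof known to us. It places the truncated shifts on a family of weighted
Fock spaces, expands a quadratic form as a sum over the common suffixes of words,
and removes the unwanted terms by letting the weights degenerate. Its test tuples
are unbounded, and it does not give Theorem~\ref{conv}.

We take the truncated shifts from that second proof. The new step is to use a
second test point, which cancels the unwanted terms exactly. The proof of
Theorem~\ref{main} then needs no weights, no expansion over suffixes and no
limit, and it applies inside any neighbourhood of the origin. Our proof of
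Theorem~\ref{diag} does use a limit and should be regarded as a shortened form
of the referee's.

Inserting a matrix between $Z^w$ and $(Z'^{\,w'})^*$ is a familiar device. It is
built into the completely positive kernels of Ball, Marx and Vinnikov
\cite{BMV}, and our relation \eqref{key} is an intertwining of the kind that
their kernels respect. Rank-one insertions are used to prove positivity of
coefficient matrices by Pascoe \cite[Lemma~3.1]{Pas}, following \cite{CHSY}. In
those settings positivity with the insertion is a hypothesis. Lemma~\ref{two}
below produces the required rank-one insertion from the ordinary values
\eqref{eval}.

\section{Proof of Theorem~\ref{main}}\label{s:main}

Fix $m$. Let $S=(S_1,\dots,S_N)$ be the truncated shifts on $\C^d$, given by
$S_je_w=e_{g_jw}$ for $|w|<m$ and $S_je_w=0$ for $|w|=m$. Put
\[
P=e_\emptyset e_\emptyset^*,\qquad Q=I-P,\qquad T=(S_1Q,\dots,S_NQ).
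\]
Both $S$ and $T$ lie in $\Nilp(d,m+1)$, since each $S_j$ and $T_j$ sends a basis
vector to zero or to one labelled by a longer word. We identify a matrix $X$
with $I_\cE\otimes X$ when it acts on $\cE\otimes\C^d$.

\begin{lemma}\label{two}
For every formal power series $K$,
\begin{equation}\label{formula}
M_m=\begin{pmatrix}I&-Q\end{pmatrix}
\begin{pmatrix}K(S,S)&K(S,T)\\K(T,S)&K(T,T)\end{pmatrix}
\begin{pmatrix}I\\-Q\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
The range of $S_j$ is orthogonal to $e_\emptyset$, so $QS_j=S_j$. Regrouping the
factors of $Q(S_{j_1}Q)\cdots(S_{j_k}Q)$ therefore gives
\begin{equation}\label{key}
QT^w=S^wQ\qquad(w\in\free).
\end{equation}
Hence $S^w-QT^w=S^wP=e_we_\emptyset^*$ for $|w|\le m$, and the right-hand side of
\eqref{formula} equals
\[
\sum_{|w|,|w'|\le m}K_{w,w'}\otimes(S^w-QT^w)(S^{w'}-QT^{w'})^*
=\sum_{|w|,|w'|\le m}K_{w,w'}\otimes e_we_{w'}^*.\qedhere
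\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity was shown in Section~\ref{s:intro}. If $K(Z,Z')$ is a positive kernel
on $\Nilp(d)$, the middle factor in \eqref{formula} is positive semidefinite.
So $M_m\ge0$, and $m$ was arbitrary.
\end{proof}

\begin{remark}
If more points are allowed, the same cancellation works with matrices of size
$m+1$ in place of $d$. Let $f_0,\dots,f_m$ be the standard basis of $\C^{m+1}$,
and now put $Q=I-f_0f_0^*$. To a word $v=g_{j_1}\cdots g_{j_k}$, $0\le k\le m$,
attach the strictly lower triangular tuples $S_v$ and $T_v$ given by
\[
(S_v)_j=\sum_{i:\,j_i=j}f_{k-i+1}f_{k-i}^*,\qquad (T_v)_j=(S_v)_jQ.
\]
The $S_v$ are the usual automaton matrices for extracting one coefficient
(cf.\ \cite{AMS}): they satisfy $f_{|v|}^*S_v^wf_0=\delta_{v,w}$. As in
\eqref{key}, $QT_v^w=S_v^wQ$, so
\[
f_{|v|}^*(S_v^w-QT_v^w)=\delta_{v,w}f_0^*.
\]
Given $h_v\in\cE$ for $|v|\le m$, take in \eqref{pos} all the points $S_v$ and
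$T_v$, with the vectors $h_v\otimes f_{|v|}$ and $-h_v\otimes Qf_{|v|}$
respectively. The sum becomes
$\sum_{|w|,|w'|\le m}\langle K_{w,w'}h_{w'},h_w\rangle$. Thus positivity on
$\Nilp(m+1)$ already implies $M_m\ge0$. No smaller size will do, because
$-z_1^mz_1'^{\,m}$ vanishes on $\Nilp(n)\times\Nilp(n)$ for $n\le m$.
\end{remark}

\section{Proof of Theorem~\ref{conv}}\label{s:conv}

Sufficiency will follow from Lemma~\ref{two} by scaling. If \eqref{eval}
converges absolutely, necessity is also immediate, since $K$ is then the
pointwise limit of the positive kernels $K_m$. To allow conditional convergence
we use the classical propagation of positivity for sesquianalytic functions
(cf.\ \cite{Don} and \cite[Theorem~1.1.4]{ADRS}), and we include its proof.

Let $\Omega\subset\C^p$ be open, and let $F\colon\Omega\times\Omega\to\C$ be
sesquianalytic, that is, $F(a,b)$ is holomorphic in $(a,\bar b)$. For
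$c\in\Omega$ form the matrix
\[
\Delta_F(c)=\bigl((\partial_a^\alpha\bar\partial_b^\beta F)(c,c)\bigr)
_{\alpha,\beta\in\mathbb Z_+^p}.
\]
We write $\Delta_F(c)\ge0$ if all its finite principal submatrices are positive
semidefinite. This holds at every $c$ when
\begin{equation}\label{gram}
F(a,b)=\langle h(b),h(a)\rangle,
\end{equation}
where $h(a)$ is a polynomial in $\bar a$ with coefficients in a Hilbert space.
Indeed, $\Delta_F(c)$ is then the Gram matrix of the vectors
$\bar\partial^\alpha h(c)$.

\begin{lemma}\label{prop}
If $\Omega$ is connected and $\Delta_F(c)\ge0$ for one $c\in\Omega$, then
$F(a,a)\ge0$ for all $a\in\Omega$.
\end{lemma}

\begin{proof}
The set $E=\{c\in\Omega:\Delta_F(c)\ge0\}$ is non-empty, and it is closed in
$\Omega$ by continuity. Let $c\in E$ and let $B\subset\Omega$ be a polydisc
centred at $c$. For each $r$, write the entries of $\Delta_F(c)$ with
$|\alpha|,|\beta|\le r$ as inner products $\langle v_\beta,v_\alpha\rangle$. The
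corresponding partial sum of the Taylor series of $F$ at $(c,c)$ has the form
\eqref{gram}, with
$h(a)=\sum_{|\alpha|\le r}(\bar a-\bar c)^\alpha v_\alpha/\alpha!$. These partial
sums converge to $F$ on $B\times B$ together with all derivatives, so
$B\subset E$. Hence $E$ is open and $E=\Omega$. Finally, $F(a,a)$ is a diagonal
entry of $\Delta_F(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
Assume \eqref{pos} with $l=2$ on every $U_n$. Fix $m$, take $S,T$ as in
Lemma~\ref{two}, and choose $\varepsilon>0$ with
$\varepsilon S,\varepsilon T\in U_d$. Lemma~\ref{two}, applied to the series
$K(\varepsilon z,\varepsilon z')$, gives
\[
\bigl(\varepsilon^{|w|}K_{w,w'}\,\varepsilon^{|w'|}\bigr)_{|w|,|w'|\le m}\ge0 .
\]
Multiplying on both sides by $\operatorname{diag}(\varepsilon^{-|w|})$, we obtain
$M_m\ge0$.

Conversely, assume that every $M_m$ is positive semidefinite. Fix
$x_1,\dots,x_l\in\cE\otimes\C^n$. For $a=(a_1,\dots,a_l)$ and $b=(b_1,\dots,b_l)$
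in the connected open set $\Omega=(U_n)^l$, put
\[
F(a,b)=\sum_{j,k=1}^l\langle K(a_j,b_k)x_k,x_j\rangle .
\]
Define $F_m$ in the same way from $K_m$. By \eqref{square}, $F_m$ has the form
\eqref{gram} with $h(a)=\sum_jH(a_j)^*x_j$. By locally uniform convergence, $F$ is
sesquianalytic and its series may be differentiated term by term. The term
indexed by $(w,w')$ is homogeneous of degree $|w|$ in $a$ and $|w'|$ in $\bar b$.
So $\Delta_F(0)$ and $\Delta_{F_m}(0)$ have the same entries for
$|\alpha|,|\beta|\le m$, and therefore $\Delta_F(0)\ge0$. Lemma~\ref{prop} gives
$F(a,a)\ge0$ on $\Omega$, which is \eqref{pos} on $U_n$.
\end{proof}

\section{Proof of Theorems~\ref{diag} and~\ref{fact}}\label{s:diag}

\begin{proof}[Proof of Theorem~\ref{diag}]
Necessity is part of Theorem~\ref{main}. For sufficiency, fix $m$ and take
$S,P,Q$ as in Lemma~\ref{two}. For $t>0$ put
\[
D=Q+tP,\qquad Z=(S_1D,\dots,S_ND)\in\Nilp(d,m+1).
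\]
Since $DS_j=S_j$, we have $DZ^w=S^wD$, just as in \eqref{key}. Since
$D^2=Q+t^2P$,
\[
0\le DK(Z,Z)D=\sum_{|w|,|w'|\le m}K_{w,w'}\otimes S^wQ(S^{w'})^*+t^2M_m .
\]
The sum on the right does not depend on $t$. Dividing by $t^2$ and letting
$t\to\infty$ gives $M_m\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fact}]
A factorization gives $K(Z,Z)=H(Z)H(Z)^*\ge0$ for every $Z$. Conversely, if
$K(Z,Z)\ge0$ on $\Nilp(d,m+1)$, the preceding proof shows that $M_m\ge0$. The
operators $H_w=(I\otimes e_w^*)M_m^{1/2}$, defined on $\cH=\cE\otimes\C^d$, then
give the required factorization.
\end{proof}

\end{document}
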